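\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\noindent {\em Proof. }}
\newcommand{\epf}{\qed \vspace{+10pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\M}{\overline{\cm}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\thmstar}{Theorem~$\star$}
\newcommand{\thmz}{Theorem~$\star_{\Z}$}

\begin{document}
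\pagestyle{plain}
\title{The theta relation and vanishing of integral tautological classes on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\thmstar{} of Graber and Vakil states that, with rational coefficients, a tautological class of codimension $i$ on $\M_{g,n}$ is supported on curves with at least $i-g+1$ rational components. We prove this in the integral Chow ring, over any field, up to an explicit factor that depends only on $g$ and has no prime divisor larger than $2g+1$. Every prime up to $2g+1$ is needed, so $\Z[1/(2g+1)!]$ is the smallest subring of $\Q$ over which the theorem is true. As applications, the vanishing theorems of Looijenga and Ionel, and the socle theorems for stable curves, curves of compact type and curves with rational tails, all hold over this ring.
\end{abstract}
\maketitle
\tableofcontents

{\parskip=8pt

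\section{Introduction}

The ``theta relation'' (Theorem~\ref{theta}) expresses the $(g+1)$st power of the theta divisor, pulled back to $\M_{g,n}$, as a tautological boundary class. With rational coefficients it is known \cite{cj}, and it implies \thmstar{} of Graber and Vakil \cite{gv, cgjz}. Our aim is to find what remains of \thmstar{} with integer coefficients. There are three obstacles.
\begin{enumerate}
\item[(A)] The theta relation must be proved, boundary terms included, with control of its denominators.
\item[(B)] The recursion leading from it to \thmstar{} divides by $2g-2+n$, and so introduces primes up to $4g$. Those beyond $2g+1$ must be removed.
\item[(C)] The recursion is used more and more often as the number of points and the codimension grow. Its denominators must not accumulate.
\end{enumerate}

By an {\em integral tautological class} we mean an integer combination of pushforwards of $\psi$-monomials under forgetful and gluing morphisms, in the integral Chow ring of the stack $\M_{g,n}$. For $g \geq 1$, let $N_g$ be the largest divisor of $((4g)!)^{18g^3}$ having no prime factor greater than $2g+1$.

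\tpoint{\thmz} \label{main} {\em Let $g \geq 1$.
\begin{enumerate}
\item[(a)] Let $\alpha$ be an integral tautological class of codimension $i$ on $\M_{g,n}$, over any field. Then $N_g \alpha$ vanishes on the open set where
$$\text{\# genus $0$ components} < i-g+1.$$
More precisely, $N_g\alpha$ is an integer combination of decorated stratum classes whose graphs have at least $i-g+1$ vertices of genus $0$.
\item[(b)] Over $\C$, any integer with the vanishing property in {\rm (a)}, even for the single class $\psi_1^g$ on $\M_{g,1}$, is divisible by every prime $p \leq 2g+1$.
\end{enumerate}}

(Decorated stratum classes are recalled in Section~\ref{notation}.) Thus \thmstar{} holds in genus $g$ with coefficients in a subring of $\Q$ if and only if that subring contains
$$\Lambda = \Z[1/(2g+1)!].$$
The factor $N_g$ is independent of $n$ and $i$, although the integral tautological ring can be nonzero in every codimension. Only its set of prime divisors is claimed to be optimal. The exponents are crude, and we do not determine the best ones (see Remark~\ref{exponents}).

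The rational theorem extends results of Looijenga \cite{l} and Ionel \cite{i} on smooth curves. Faber and Pandharipande showed that its boundary expressions can be taken tautological \cite{fp}, and Clader, Grushevsky, Janda and Zakharov made them algorithmic \cite{cgjz}; see also \cite{bsz, klls}. These results give no information about torsion. Integral Chow rings have been computed in low genus, for example in \cite{eg, v, la}. In arbitrary genus, the closest integral result we know is Randal-Williams' bound on the order of the $(g+1)$st power of the theta class in the cohomology of a family of smooth curves \cite{rw}, which builds on work of Morita.

The idea of starting from the theta relation is taken from \cite{cgjz}. For (A) we use Chiodo's Riemann--Roch calculation for $r$th roots \cite{c2}, which also underlies \cite{cj, jppz}, together with Pappas' integral Riemann--Roch theorem \cite{p}. The main new point is (B). If $p$ divides $2g-2+n$, a class surviving modulo $p$ satisfies a formula resembling torus localization on a curve with $n$ fixed points. One side of this formula is a polynomial, and we show that for $p>2g+1$ the poles of the other side cannot cancel. For (C) we apply the theta relation many times to a single fixed class, so that its denominator is paid only once.

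In Section~\ref{applications} we deduce the vanishing and socle theorems over $\Lambda$. The case of rational tails needs a second use of the localization formula.

We work over the field $\Q$ until Section~\ref{fields}. Chow groups have integer coefficients unless we say otherwise.

\section{Integral tautological classes}

This section fixes notation for the tautological ring and two ideals of boundary classes. We then introduce diagonal classes, in terms of which our calculations will be made.

\bpoint{Notation} \label{notation}
We write $A^*$ for the Chow ring of a smooth quotient stack \cite{eg}. For the stacks we use, it agrees in any bounded range of codimensions with the Chow ring of an {\em approximation}: a smooth quasi-projective variety, open in a vector bundle over the stack, whose complement has large codimension. Forgetful and gluing morphisms are representable and proper, so they induce pushforwards.

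For a stable graph $\Gamma$, let $\xi_\Gamma: \M_\Gamma = \prod_v \M_{g_v,n_v} \to \M_{g,n}$ be the gluing morphism. A {\em decorated stratum class} is a class $\xi_{\Gamma*}(\prod_v \gamma_v)$, where each decoration $\gamma_v$ is a monomial in the $\psi$- and $\kappa$-classes of its factor. Let $R^*(\M_{g,n}) \subset A^*(\M_{g,n})$ be the $\Z$-span of these classes, and define $R^*$ of an open substack by restriction. The usual rules for products, and for pullback and pushforward under forgetful and gluing morphisms \cite[App.~A]{gp}, hold integrally. Indeed, they come from the excess intersection and projection formulas, and we never divide by $|\operatorname{Aut} \Gamma|$.

If $\pi_x$ forgets the point $x$, then
\begin{equation} \label{kappa}
\kappa_k \alpha = \pi_{x*}(\psi_x^{k+1} \pi_x^* \alpha), \qquad \pi_x^* \kappa_j = \kappa_j - \psi_x^j, \qquad \psi_x \pi_x^* \psi_i = \psi_x \psi_i .
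\end{equation}
Hence every decorated stratum class is an integer combination of forgetful pushforwards of {\em $\kappa$-free} ones (those decorated only by $\psi$-classes), and $R^*$ is the ring of integral tautological classes. In genus $0$, the group $A^*(\M_{0,n})$ is spanned by undecorated strata \cite{keel}.

\bpoint{Two boundary ideals}
Fix $g \geq 1$. For a nonempty finite set $S$ of markings, put $R(S) = R^*(\M_{g,S})$. Let $\partial(S)$ be the span of the decorated stratum classes whose graph has an edge. Let $B(S) \subset \partial(S)$ be the span of those whose graph has no vertex of genus $g$. Both are ideals, and both are preserved by forgetful pullback. The ideal $B$ is also preserved by forgetful pushforward. The quotient
$$Q(S) = R(S)/\partial(S)$$
is spanned by monomials in the $\psi$- and $\kappa$-classes, so each $Q^d(S)$ is finitely generated. It surjects onto $R^*(\cm_{g,S})$.

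\bpoint{Diagonal classes} \label{diagonals}
Let $C \to \M_{g,S}$ be the universal curve with its rational tails contracted. (This is the pullback of the universal curve over Hassett's space with all weights very small \cite{h}.) It has sections $\sigma_y$, for $y \in S$, which avoid the nodes but may meet each other. The contraction is an isomorphism near the nodes of $C$. Set
$$\Delta_{yz} = c_1(\sigma_y^* \oh(\sigma_z)), \qquad K_y = -\Delta_{yy}.$$
If $D_J$ is the divisor of curves with a rational tail marked by $J$, where $|J| \geq 2$, then
\begin{equation} \label{tails}
\Delta_{yz} = \sum_{J \ni y,z} D_J \quad (y \neq z), \qquad K_y = \psi_y - \sum_{J \ni y} D_J .
\end{equation}
So these classes are tautological and compatible with forgetful pullback. We have $\pi_{z*}K_z = 2g-2$. For $y \neq z$, the sections $\sigma_y$ and $\sigma_z$ agree along the divisor $\Delta_{yz}$, and $\pi_{z*}\Delta_{yz}=1$. Thus for any polynomial $\beta$ in the $\Delta$'s,
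\begin{equation} \label{merge}
\pi_{z*}(\Delta_{yz}\, \beta) = \beta|_{z \to y},
\end{equation}
where on the right the index $z$ is replaced by $y$.

\tpoint{Lemma} \label{transfer} {\em Let $I \neq \emptyset$. For $S = I \sqcup X$, let $\pi$ forget the points of $X$. Order $S$ with $I$ first, and put $\chi = \prod_{x \in X} ( K_x + \sum_{y<x} \Delta_{xy})$.
\begin{enumerate}
\item[(a)] The map $\alpha \mapsto \pi_*(\chi \alpha)$ sends $\partial(S)$ into $\partial(I)$.
\item[(b)] $Q^d(I)$ is spanned by the classes $\pi_* \beta$, where $S$ varies and $\beta$ is a monomial of degree $d+|X|$ in the $\Delta$'s.
\end{enumerate}}

\bpf
For (a), the projection formula reduces us to $X = \{x\}$. By \eqref{tails}, $\chi - \psi_x$ is a combination of divisors $D_J$ with $|J \cap I| \geq 2$. Hence $\pi_*(\chi\alpha) \equiv \pi_*(\psi_x \alpha)$ modulo $\partial(I)$. If $x$ lies on a trivalent genus $0$ vertex of a graph, then $\psi_x$ vanishes on its stratum. Otherwise, forgetting $x$ does not change the edges of the graph. This proves (a).

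By \eqref{kappa} and induction on the number of $\kappa$ factors, $Q^d(I)$ is spanned by images of $\psi$-monomials of degree $d$ under the maps in (a). Since $\psi_y \equiv K_y$ modulo $\partial(S)$, part (b) follows.
\epf

\section{The theta relation}

We state the relation and derive the linear relations used later. We then prove it, by computing a Chern class of a rank $g$ bundle on a moduli space of $r$th roots.

\bpoint{The theta class}
Give each $y \in S$ an indeterminate weight $w_y$, and put $W_J = \sum_{y \in J} w_y$. Let
$$P_S = \Z[w_y : y \in S]/(W_S).$$
This is a polynomial ring on any $|S|-1$ of the weights. If $\emptyset \neq J \neq S$, then $W_J$ belongs to a system of coordinates, so multiplication by $W_J$ is injective on $A \otimes P_S$ for every abelian group $A$. Define elements of $R^1(S) \otimes P_S$ by
$$\Theta_S = -\sum_{y,z \in S} w_y w_z \Delta_{yz}, \qquad \ell_y = \sum_{z \in S} w_z \Delta_{yz}.$$
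If $|S|=1$ then $\Theta_S=0$. Setting $w_y=0$ turns $\Theta_S$ into the pullback of $\Theta_{S \setminus y}$.

For integer weights and a fixed smooth curve, $\Theta_S$ is numerically twice the pullback of the theta divisor by $\oh(\sum w_y \sigma_y)$. If a set $X$ of $g$ points moves and the others stay fixed, the map to the Jacobian has degree $g! \prod_{x \in X} w_x^2$. The theta divisor has self-intersection $g!$, so forgetting $X$ gives
\begin{equation} \label{degree}
\pi_* \Theta_S^g = 2^g (g!)^2 \prod_{x \in X} w_x^2 .
\end{equation}

Let $t = \prod_p p^{\lfloor (g+2)/(p-1) \rfloor}$ be the denominator of the Todd polynomial of degree $g+2$. Its prime factors are at most $g+3 \leq 2g+2$, hence at most $2g+1$.

\tpoint{Theorem (Theta relation)} \label{theta}
{\em $(2g+2)!\, t^{g+1}\, \Theta_S^{g+1} \in B(S) \otimes P_S$.}

Put
$$c = (2g+2)\,(2g+2)!\, t^{g+1}, \qquad c' = 2^g (g!)^2 c, \qquad \HH_S = c\, \Theta_S^g .$$
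Both $c$ and $c'$ are units of $\Lambda$. The class $\HH_S$ will take the place of the Hurwitz classes of \cite{gv}.

\tpoint{Corollary} {\em For $y,z \in S$, the following hold modulo $B(S) \otimes P_S$:
\begin{align}
\HH_S \cdot (\ell_y - \ell_z) &\equiv 0, \label{r1} \\
\HH_S \cdot \Big( (2g-2)\ell_y + \sum_{u \in S} w_u \Delta_{uu} \Big) &\equiv 0, \label{r2} \\
\HH_S \cdot \Big( (2g-2+|S|)\ell_y - \sum_{u<v} (w_u+w_v) \Delta_{uv} \Big) &\equiv 0. \label{r3}
\end{align}}

\bpf
For \eqref{r1}, apply the derivation $\partial/\partial w_y - \partial/\partial w_z$ of $P_S$ to the theorem. For \eqref{r2}, take \eqref{r1} with $z$ a new point of weight $0$, multiply by $K_z$, and forget $z$. Adding to \eqref{r2} the sum of \eqref{r1} over all $z \in S$ gives \eqref{r3}.
\epf

\bpoint{Proof of the theta relation}
It suffices to prove the theorem after localizing at each prime $p$, so in the rest of this section coefficients lie in $\Z_{(p)}$. Choose $r \geq 2g+2$ prime to $p$, and integers $a_y \geq 0$ with $\sum_{y \in S} a_y = r$. Let $M$ be an approximation of $\M_{g,S}$, and pull back to $M$ the curve $C$ of Section~\ref{diagonals} and the spaces $\M_\Gamma$.

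\epoint{Roots}
Let $\epsilon: Y \to M$ be the stack parametrizing a twisted structure on $C$, with stabilizer $\mu_r$ at every node, together with an $r$th root of $\oh(-\sum a_y \sigma_y)$ \cite{o, c1}. It is \'etale over the stack obtained from $M$ by extracting $r$th roots of the smoothing parameters of the nodes of $C$. These parameters are part of a coordinate system, so $Y$ is smooth. The map $\epsilon$ is proper, flat and quasi-finite of degree $r^{2g-1}$, and the orders of the stabilizers of $Y$ divide a power of $r$. By \cite[Thm.~4.4]{kr}, $Y$ is a quotient stack, since it is smooth and separated with quasi-projective coarse space.

The root has no nonzero section on any fiber, because the $r$th power of such a section would be a nonzero constant vanishing at a point. Its degree is $-1$. Its first direct image is therefore a vector bundle $V$ of rank $g$, and
\begin{equation} \label{rank}
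c_{g+1}(V)=0.
\end{equation}

We compute this class on a resolution, following \cite[Sect.~3]{c2}. Near a node, $C \times_M Y$ has equation $uv=s^r$, where $s$ is a coordinate on $Y$. Resolving these singularities gives a nodal curve $f: C' \to Y$ with smooth total space, in which each node has been replaced by a chain of $r-1$ rational curves. Push the root forward to $C \times_M Y$, pull it back to $C'$, and divide by torsion. The result is a line bundle $L$ with the same derived pushforward to $C \times_M Y$ as the root. (This is a local statement about $A_{r-1}$ singularities \cite{av}.) So $[Rf_*L] = -[V]$, and
\begin{equation} \label{c1L}
c_1(L) = -\sum_y x_y [\sigma_y] + \frac{1}{r}[E], \qquad x_y = a_y/r,
\end{equation}
for a divisor $E$ supported on the chains.

\epoint{Boundary classes on $Y$}
For $m \geq 1$, let $j_m: Y_m \to Y$ parametrize $m$ ordered distinct nodes of $C$, with a branch chosen at each. The stack $Y_m$ is smooth. Each of its components maps to a space $\M_\Gamma$ of the same dimension. No edge of $\Gamma$ cuts off a rational tail, so $\Gamma$ has no vertex of genus $g$. Let $B_Y$ be the span of the classes $j_{m*}\gamma$, where $\gamma$ is the pullback, to one component of $Y_m$, of a product of tautological classes on the factors of $\M_\Gamma$.

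On $Y_1$, let $\psi, \psi'$ be the cotangent classes of the two branches of $C$, and let $\nu$ be the first Chern class of the normal bundle of $j_1$. Then $r\nu = -\psi-\psi'$. The fiber product $Y_m \times_Y Y_{m'}$ is a disjoint union of spaces $Y_{m''}$, with one excess factor $\nu$ for each common node. Hence $B_Y$ is closed under products. It is also closed under multiplication by $\epsilon^* R(S)$.

\tpoint{Lemma} \label{descent} {\em If $\alpha \in A^{g+1}(M)$ and $\epsilon^*\alpha \in B_Y$, then $\alpha \in B(S)$.}

\bpf
As $\epsilon$ is not representable, we first cover $Y$ by a variety, using the construction of Kresch and Vistoli \cite{kv} and keeping track of the degree. Choose a vector bundle $V'$ on $Y$ on which all stabilizers act faithfully, and an integer $h > \dim Y$. Let $\proj \to Y$ be the projectivization of $(V' \oplus \oh)^{\oplus h}$, and let $k$ be its relative dimension. A nontrivial stabilizer element has at least two eigenvalues on $V' \oplus \oh$. So the locus in $\proj$ with nontrivial stabilizer has codimension at least $h$, and hence dimension less than $k$.

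For $e$ a large power of $r$, a twist of $\oh(e)$ by a line bundle from $Y$ descends to a very ample bundle on the coarse space of $\proj$. The intersection $Z$ of $k$ general members of its linear system misses the locus above. By Bertini's theorem $Z$ is a smooth variety. It is proper over $M$, of degree $e^k r^{2g-1}$, which is a unit.

Now pull back to $Z$ and push forward to $M$. This takes $\epsilon^*\alpha$ to a unit times $\alpha$. It takes a generator $j_{m*}\gamma$ of $B_Y$ to $\xi_{\Gamma*}(\gamma \cap \zeta)$, where $\zeta$ is the pushforward to $\M_\Gamma$ of the refined pullback to $Z \times_Y Y_m$ of the fundamental class of the component. The class $\zeta$ has top dimension, so it is a multiple of $[\M_\Gamma]$. Thus the image of $B_Y$ lies in $B(S)$.
\epf

\epoint{Riemann--Roch}
Let $s_k(V)$ be the $k$th power sum of the Chern roots of $V$. Pappas proves that for a projective morphism of relative dimension $1$ between smooth quasi-projective varieties in characteristic $0$, the codimension $k$ part of the Grothendieck--Riemann--Roch formula holds integrally, once denominators are cleared by the Todd denominator of degree $k+1$ \cite[Cor.~2.3]{p}. Applying this on an approximation of $Y$, we get for $1 \leq k \leq g+1$
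\begin{equation} \label{grr}
\frac{t}{k!}\, s_k(V) = -f_* \Big( t \big[ e^{c_1(L)} \Td(T_f) \big]_{k+1} \Big).
\end{equation}
Here $T_f = T_{C'} - f^*T_Y$, and the expression in parentheses is read as a polynomial with integer coefficients in Chern classes.

We check that the chains contribute only boundary terms. Over $Y_1$ they consist of $\proj^1$-bundles $E_1, \dots, E_{r-1}$, each with two disjoint sections $\tau_+, \tau_-$ given by nodes of $C'$. At each such node the tangent classes of the two branches add up to $\nu$. At the two sections of one $E_i$ they add up to $0$. The first of them is $-\psi$. So all are linear combinations of $\psi$ and $\psi'$.

Call a class on $E_i$ {\em standard} if it is a polynomial in $\psi,\psi',\tau_+,\tau_-$ with locally constant coefficients. Let $\cE \subset A^*(C')$ be spanned by the pushforwards of standard classes. By the previous paragraph a standard class pushes forward on $Y_1$ to a polynomial in $\psi,\psi'$, so $f_* \cE \subset B_Y$.

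The relative tangent bundle of $E_i \to Y_1$ has class $\tau_++\tau_-$, and the normal bundle of $E_i \to C'$ has class $\nu - \tau_+ - \tau_-$. So $[E]$ and the $c_j(T_f)$ restrict to standard classes, while $[\sigma_y]$ and $c_1(\omega_f)$ restrict to zero. Multiplication by any of these therefore preserves $\cE$.

Moreover $2[E] \in \cE$, the factor $2$ accounting for the choice of a branch. The sheaf $\Omega_f$ is $\omega_f$ twisted by the ideal of the nodes. By Riemann--Roch without denominators \cite[Thm.~15.3]{fu}, $c_j(T_f) - c_j(\omega_f^\vee)$ is pushed forward from the locus of nodes, and becomes a polynomial in the branch classes once a branch is chosen. So twice this difference also lies in $\cE$.

After multiplying \eqref{grr} by $2$, we may thus replace $T_f$ by $\omega_f^\vee$ and drop $E$ from \eqref{c1L}, at the cost of an element of $B_Y$. A monomial in $c_1(\omega_f)$ and the $[\sigma_y]$ which involves some $[\sigma_y]$ pushes forward to a monomial in the $\Delta$'s, up to sign. Also $f_* c_1(\omega_f)^{k+1} = \epsilon^* \pi_{u*} K_u^{k+1}$ for a new point $u$. We conclude that
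\begin{equation} \label{newton}
2t\, s_k(V) \equiv \epsilon^* F_k(x) \pmod {B_Y}.
\end{equation}
Here $F_k$ is a polynomial of degree at most $k+1$ in the $x_y$, whose coefficients lie in $R(S)$ and do not depend on the $a_y$. The quadratic part of $F_1$ is $-t\sum_{y,z} x_yx_z\Delta_{yz}$.

\epoint{Interpolation}
By Newton's identities, $(g+1)!\, c_{g+1}(V)$ is $s_1^{g+1}$ plus an integer combination of products of at most $g$ of the $s_k$. Multiply by $(2t)^{g+1}$, and use \eqref{rank}, \eqref{newton} and Lemma~\ref{descent}. We obtain a polynomial $F$ of degree at most $2g+2$, with coefficients in $R(S)$, such that $F(a/r) \in B(S)$ for every choice of the $a_y$. Its part of degree $2g+2$ is $(-t\sum x_yx_z\Delta_{yz})^{g+1}$.

Eliminate one of the $a_y$ using $\sum a_y=r$. Then $F(a/r)$ is a polynomial in the others, with top-degree part $r^{-2g-2}t^{g+1}\Theta_S^{g+1}$. Modulo $B(S)$ it vanishes at all nonnegative integer points with sum at most $2g+2$. For a multi-index $(k_y)$ with sum $2g+2$, the corresponding finite difference at the origin uses only these points, and equals $\prod k_y!$ times the coefficient of $\prod a_y^{k_y}$. As $\prod k_y!$ divides $(2g+2)!$, Theorem~\ref{theta} follows.
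\epf

\section{Vanishing of integral tautological classes (\thmz)}

We first show that one explicit integer annihilates $Q^d(I)$ for all $I$ and all $d \geq g$. We then remove its large prime factors by a localization formula modulo $p$. \thmz{} is deduced from this at the end of the section.

\bpoint{The classes $\HH_S$ on the interior}
Let $T_I$ be the image of $\HH_I$ in $Q^g(I) \otimes P_I$. For $S = I \sqcup X$ and a polynomial $\beta$ in the $\Delta$'s, put
$$\Phi_S(\beta) = \pi_*(\HH_S\, \beta) \in Q(I) \otimes P_S .$$
Since $\pi_*B(S) \subset \partial(I)$, the relations \eqref{r1}--\eqref{r3} may be used inside $\Phi_S$. We record two more properties.
\begin{enumerate}
\item[(i)] Let $y \neq z$. If $y,z \in I$, then $\Phi_S(\Delta_{yz}\beta)=0$. If $z \in X$, then $\Phi_S(\Delta_{yz}\beta)$ is $\Phi_{S \setminus z}(\beta|_{z \to y})$ with $w_y$ replaced by $w_y+w_z$.
\item[(ii)] As $S$ and $\beta$ vary, with $\deg \beta = |X|+d-g$, the coefficients of the $\Phi_S(\beta)$ generate a subgroup containing $c' Q^d(I)$.
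\end{enumerate}
Property (i) follows from \eqref{tails} and \eqref{merge}. For (ii), add $g$ further points to those in Lemma~\ref{transfer}(b) and use \eqref{degree}.

The next lemma is a version of Ionel's recursion \cite{i}; compare \cite[Lemma~4.7]{gv} and \cite{bsz}.

\tpoint{Lemma} \label{recursion} {\em Let $b$ be an integer. The following hold with coefficients in $\Z$, and also after tensoring with $\F_p$.
\begin{enumerate}
\item[(a)] If $|I| \geq 2$, $i \in I$ and $b\,T_{I \setminus i}=0$, then $(2g-2+|I|)\, b\, T_I=0$.
\item[(b)] If $b\,T_S=0$ for all $S$, then $bc'$ annihilates $Q^d(I)$ for all $I$ and all $d \geq g$.
\end{enumerate}}

\bpf
(a) Let $S = I \sqcup \{x\}$ and set $w_i=0$, so that $\HH_S$ is pulled back from $S \setminus i$. Pull back \eqref{r3} from $S \setminus i$, and use \eqref{r1} to replace $\ell_y$ by $\ell_i$. This gives
$$(2g-2+|I|)\, \Phi_S(\ell_i) = \sum_{u<v \text{ in } S \setminus i} (w_u+w_v)\, \Phi_S(\Delta_{uv}).$$
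By (i), each term on the right is zero or is obtained from $T_{I \setminus i}$, so it is killed by $b$. Also by (i), $\Phi_S(\ell_i)$ is $w_x T_I$, with $w_x$ as the weight of $i$. Cancel $w_x$.

(b) By (ii) it suffices to show that $b\,\Phi_S(\beta)=0$ for every monomial $\beta$ of degree at least $|X|$. We may assume $|S| \geq 2$, and we use induction on $|X|$. By (i), the claim holds for multiples of $\Delta_{yz}$ with $y \neq z$. Modulo these, \eqref{r1} lets us exchange $w_yK_y$ for $w_zK_z$. Since weights can be cancelled, it is enough to treat one monomial in the $K$'s of each degree. Take $K_i^e \prod_{x \in X} K_x$ with $i \in I$ and $e \geq 0$. We may replace it by $K_i^e \chi$, and $b\,\Phi_S(K_i^e\chi)=0$ by Lemma~\ref{transfer}(a), because $b\,T_S=0$.
\epf

\bpoint{A localization formula modulo $p$} \label{setup}
Lemma~\ref{recursion}(a) says nothing modulo a prime dividing $2g-2+|I|$. We now study that situation, in enough generality to use the result again in Section~\ref{applications}.

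Fix a prime $p>2g+1$, a nonempty set $I$, and a homomorphism $\varphi: Q^d(I) \to \F_p$. For $S = I \sqcup X$, put $\delta(S) = |X|+d-g$. Let $\varphi_S = \varphi \circ \Phi_S$, regarded as a functional on homogeneous polynomials of degree $\delta(S)$ in the symbols $\Delta_{yz}=\Delta_{zy}$. (It is zero if $\delta(S)<0$.) On monomials it takes values in $P_S \otimes \F_p$. We extend it linearly over the fraction field of that ring.

Suppose some $\varphi_S$ is nonzero. Let $S_0$ be a smallest such set, and put $n=|S_0| \geq 2$. By (i), $\varphi_{S_0}$ kills the multiples of $\Delta_{yz}$ for $y \neq z$. By \eqref{r1} it is then determined by
$$T = \varphi_{S_0}\big(\ell_y^{\delta(S_0)}\big),$$
which is independent of $y$. So $T$ is a nonzero homogeneous polynomial of degree $2g+\delta(S_0)$, symmetric in the weights of $S_0 \setminus I$. If $\delta(S_0) \geq 1$, then \eqref{r3} shows that $p$ divides $2g-2+n$.

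Call a partition $\Pi$ of $S$ {\em admissible} if it has $n$ blocks and the elements of $I$ lie in different blocks. Let $T(\Pi)$ be the value of $T$ on the block sums $W_J$. Here the block containing $i \in I$ goes in position $i$, and the other blocks go in the remaining positions in any order. Let $\beta(\Pi)$ be the value of $\beta$ under
$$\Delta_{yz} \mapsto \begin{cases} 1/W_J & \text{if $y$ and $z$ lie in the same block $J$,} \\ 0 & \text{otherwise.} \end{cases}$$

\tpoint{Lemma} \label{localization} {\em Suppose $p$ divides $2g-2+n$, and $|S|=n+s$ with $0 \leq s<p$. Then
\begin{equation} \label{loc}
\varphi_S(\beta) = \sum_{\Pi \text{ admissible}} \beta(\Pi)\, T(\Pi) \prod_{J \in \Pi} W_J^{|J|-1}.
\end{equation}
Consequently, for each $i \in S$,
\begin{equation} \label{pole}
w_i^{\delta(S)} \quad \text{divides} \quad \sum_{\substack{\Pi \text{ admissible} \\ \{i\} \in \Pi}} T(\Pi) \prod_{J \in \Pi} W_J^{|J|-1}.
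\end{equation}}

\bpf
We have $\ell_y(\Pi)=1$ for all $y$ and $\Pi$. So both sides of \eqref{loc} kill the multiples of $\ell_y-\ell_z$. The linear form $\rho = (2g-2)\ell_y + \sum_u w_u\Delta_{uu}$ has $\rho(\Pi) = 2g-2+n=0$. By \eqref{r2}, both sides kill the multiples of $\rho$.

If $s=0$, both sides kill the multiples of $\Delta_{yz}$ for $y \neq z$, and they agree on $\ell_y^{\delta(S)}$. So they are equal.

Let $s \geq 1$, and assume \eqref{loc} for $s-1$. The right side has property (i), because for $z \in X$ the admissible partitions of $S$ with $y$ and $z$ in one block correspond to the admissible partitions of $S \setminus z$. So the two sides agree on the multiples of $\Delta_{yz}$ for $y \neq z$. Modulo these $\Delta_{yz}$ and the $\ell_y-\ell_z$, all the forms $w_u\Delta_{uu}$ are equal to $\ell_y$, and
$$\rho \equiv (2g-2+n+s)\,\ell_y = s\, \ell_y .$$
Since $s \neq 0$ in $\F_p$, the forms $\Delta_{yz}$ ($y \neq z$), $\ell_y-\ell_z$ and $\rho$ span all linear forms. As $\delta(S) \geq 1$, this proves \eqref{loc}.

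For \eqref{pole}, take $\beta = \Delta_{ii}^{\delta(S)}$. The left side of \eqref{loc} is a polynomial, and on the right only partitions containing $\{i\}$ can have a pole along $w_i=0$.
\epf

\tpoint{Lemma} \label{modp} {\em If $p>2g+1$, then $T_I=0$ in $Q^g(I) \otimes P_I \otimes \F_p$ for every $I$.}

\bpf
We use induction on $n=|I|$, the case $n=1$ being trivial. By Lemma~\ref{recursion}(a) we may assume that $p$ divides $2g-2+n$. As $p \geq 2g+3$, this forces $n \geq 5$.

Suppose $T=\varphi(T_I) \neq 0$ for some $\varphi: Q^g(I) \to \F_p$. We are then in the setting of Section~\ref{setup}, with $d=g$ and $S_0=I$. By induction, each $w_i$ divides $T$. Write
$$T = U \prod_{i \in I} w_i^e$$
with $e \geq 1$ maximal. Since $\deg T=2g$, we have $ne \leq 2g$.

Take $X=\{1,\dots,s\}$ with $s=e+1$, and write $u_1, \dots, u_s$ for its weights. Admissible partitions correspond to maps $f: X \to I$. Put $n_j=|f^{-1}(j)|$ and $W_j = w_j+\sum_{f(a)=j} u_a$. Dividing the sum in \eqref{pole} by $w_i^e$ and setting $w_i=0$, we find for each $i \in I$ that
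\begin{equation} \label{residue}
\sum_{f: X \to I \setminus i} U|_{w_i=0}(W) \prod_{j \neq i} W_j^{e+n_j} = 0 .
\end{equation}
We draw two conflicting conclusions from this. In each, we eliminate the weight $w_o$ of one index $o \in I$ not otherwise named, and use the other weights as coordinates.

\noindent
{\em The polynomial $U$ vanishes when any two weights do.}
Let $i,j,l,o$ be distinct. In \eqref{residue}, set $w_j=w_l=0$ and take the coefficient of $u_1^2 \cdots u_e^2$. Since $e \geq 1$, a contributing $f$ takes both values $j$ and $l$. One of these, say $j$, differs from $f(s)$. The term of $f$ is divisible by $W_j^{e+n_j}$, a form of degree $e+n_j$ in $n_j$ of the variables $u_1,\dots,u_e$. So $e+n_j \leq 2n_j$. This forces $f(1)=\dots=f(e)=j$ and $f(s)=l$.

Thus only this $f$, and the one with $j$ and $l$ exchanged, contribute. Their contributions have the nonzero common factor
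$$\frac{(2e)!}{2^e}\, u_s^{e+1} \prod_{h \neq i,j,l} w_h^e, \qquad \text{where } w_o=-u_s-\sum_{h \neq i,j,l,o} w_h .$$
Displaying only the arguments $(w_i,w_j,w_l)$ of $U$, we conclude that
$$U(0,0,u_s)+U(0,u_s,0)=0 .$$
The same holds with the roles of $i,j,l$ permuted. So any two of $U(u_s,0,0)$, $U(0,u_s,0)$, $U(0,0,u_s)$ have sum zero. As $p$ is odd, all three vanish.

\noindent
{\em The contradiction.}
By maximality of $e$, there is an $i$ with $U|_{w_i=0} \neq 0$. Choose $j \neq i$, and write
$$(T/w_i^e)|_{w_i=0} = w_j^\mu H, \qquad H|_{w_j=0} \neq 0.$$
The previous step gives $\mu \geq e+1=s$. So we can choose integers $k_1,\dots,k_s \geq 2$ with $\sum (k_a-1)=\mu$. In \eqref{residue}, set $w_j=0$ and take the coefficient of $\prod u_a^{k_a}$. The term of $f$ is divisible by $W_j^{\mu+n_j}$. It can contribute only if $\sum_{f(a)=j}(k_a-1) \geq \mu$, that is, only if $f$ is constant with value $j$. Hence
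$$\frac{(\mu+s)!}{\prod k_a!}\, H|_{w_j=0}=0 .$$
But $\mu+e \leq \deg T = 2g$, so $\mu+s \leq 2g+1<p$, and the left side is nonzero.
\epf

\tpoint{Proposition} \label{interior} {\em For every nonempty $I$ and every $d \geq g$, the group $Q^d(I)$ is annihilated by
$$b_g = c'\,(4g-1)!/(2g-1)!,$$
and $Q^d(I) \otimes \Lambda=0$. For $g \geq 2$, the same holds on $\M_g$ for $d \geq g-1$.}

\bpf
Let $b=(4g-1)!/(2g-1)! = \prod_{n=2}^{2g+1}(2g-2+n)$. By Lemma~\ref{recursion}(a), $b\,T_I=0$ for $|I| \leq 2g+1$. For larger $I$, induction shows that $b\,T_I$ vanishes whenever a weight does. It is then divisible by a product of $|I|-1>2g$ coordinates, so it is zero. Lemma~\ref{recursion}(b) gives the first claim, and shows that $Q^d(I)$ is finite. Lemmas \ref{modp} and \ref{recursion}(b) give $Q^d(I) \otimes \F_p=0$ for $p>2g+1$, which is the second claim.

On $\M_g$, a $\kappa$-monomial of degree $d \geq g-1 \geq 1$ is the pushforward of a class of degree $d+1$ on $\M_{g,1}$, by \eqref{kappa}. Boundary classes of $\M_{g,1}$ push forward to boundary classes of $\M_g$, so the last claim follows.
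\epf

\bpoint{Proof of \thmz} \label{proof}
Call a decorated stratum class {\em reduced} if its genus $0$ vertices are undecorated, and each vertex of genus $g_v>0$ has a decoration of degree less than $g_v$. If its graph has $k$ vertices of genus $0$, its codimension is at most
$$\#\text{edges} + \sum_{g_v>0}(g_v-1) = g-1+k.$$
Let $G \subset R = R^*(\M_{g,n})$ be the span of the reduced classes. For part (a) we must show that $N_g R \subset G$. We prove that $R/G$ vanishes after tensoring with $\Lambda$, and that it is annihilated by $((4g)!)^{18g^3}$.

\epoint{The large primes}
Suppose a decorated stratum class fails to be reduced at a vertex $v$. Over $\Lambda$, the decoration at $v$ is a tautological boundary class. This follows from Proposition~\ref{interior} in genus $g_v$ if $g_v>0$, and from \cite{keel} if $g_v=0$. So the class is a $\Lambda$-combination of decorated stratum classes with more edges. The number of edges is bounded, so $(R/G) \otimes \Lambda=0$.

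\epoint{Rational tails}
The argument just given may use the factor $b_g$ arbitrarily often at a vertex of genus $g$. To prevent this, we first lower the degree at that vertex to $2g-1$ in one step. Let $F^d(S)$ be spanned by $B(S)$ and by the decorated stratum classes having a genus $g$ vertex with decoration of degree at most $d$. These groups are preserved by forgetful pushforward. We claim that
\begin{equation} \label{once}
c' b_g\, R(S) \subset F^{2g-1}(S).
\end{equation}

Work modulo $B(S)$, so that all graphs have a genus $g$ vertex. Fix $i \in S$, and let $R'$ be the span of the classes $K_i^e\, \xi_{\Gamma*}1$ with $e \geq 0$. We first show that for each $\kappa$-free decorated stratum class $\alpha$, there is a product $q$ of forms $W_J$, with $\emptyset \neq J \neq S$, such that
\begin{equation} \label{straighten}
q\, \HH_S\, \alpha \in \HH_S \cdot (R' \otimes P_S).
\end{equation}
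We use descending induction on the number of edges, and then induction on the degree of the decoration. An undecorated class lies in $R'$. A decoration at a genus $0$ vertex can be traded for more edges. So assume $\alpha=\xi_{\Gamma*}(\psi_h\gamma)$, where $h$ is a half-edge or leg at the genus $g$ vertex.

Let $J$ be the set of markings reached through $h$. Let $h_0$ be the half-edge or leg leading to $i$, and $J_0$ the set of markings reached through it. Over $\M_\Gamma$, the curve $C$ is pulled back from the genus $g$ factor. Hence, modulo boundary divisors of $\M_\Gamma$, we have for $y \in J$
$$\xi_\Gamma^* K_i \equiv \psi_{h_0}, \qquad \xi_\Gamma^*(\ell_i-\ell_y) \equiv W_J\psi_h - W_{J_0}\psi_{h_0}.$$
If $h=h_0$, the first formula replaces $\alpha$ by $K_i\,\xi_{\Gamma*}\gamma$. If $h \neq h_0$, then $J \neq S$, and the second formula with \eqref{r1} replaces $W_J \HH_S\alpha$ by $W_{J_0} K_i \HH_S\, \xi_{\Gamma*}\gamma$. In both cases the error involves only $\kappa$-free classes with more edges. Since $K_iR' \subset R'$, this proves \eqref{straighten}.

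The class $K_i$ is pulled back from $\M_{g,1}$, where $\partial=B$. So $b_gK_i^e \in B(S)$ for $e \geq g$. For $e<g$, the class $\HH_SK_i^e$ has codimension at most $2g-1$, so its product with $\xi_{\Gamma*}1$ has coefficients in $F^{2g-1}(S)$. Multiplying \eqref{straighten} by $b_g$ and cancelling $q$, we obtain
$$b_g \HH_S\, \alpha \in F^{2g-1}(S) \otimes P_S$$
for every $S$ and every $\kappa$-free $\alpha$. Apply this to the pullback of $\alpha$ to a space with $g$ more points, and forget these points using \eqref{degree}. This gives $c'b_g\alpha \in F^{2g-1}(S)$. Forgetful pushforwards of $\kappa$-free classes span $R$, so \eqref{once} follows.

\epoint{Induction on the genus}
Proposition~\ref{interior} gives $b_gF^d \subset F^{d-1}$ for $d \geq g$, and $F^{g-1}=B+G$. Together with \eqref{once}, this yields
$$c'b_g^{g+1} R \subset B+G.$$
For $n=0$ there are no rational tails, and the same inclusion follows directly from Proposition~\ref{interior}.

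Each of $2g+2$, $(2g+2)!$, $t$, $2^g(g!)^2$ and $(4g-1)!/(2g-1)!$ divides $(4g)!$. (If $g=1$ then $t=24$, and if $g \geq 2$ then $p\lfloor (g+2)/(p-1)\rfloor \leq 4g$ for all $p$.) Hence $c'$ and $b_g$ divide $((4g)!)^{g+5}$. As $(g+2)(g+5) \leq 18g^2$, the integer $c'b_g^{g+1}$ divides $((4g)!)^{18g^2}$.

A generator of $B$ has all $g_v \leq g-1$ and $\sum g_v \leq g$, so $\sum g_v^3 \leq g(g-1)^2$. By induction on the genus, applied at each vertex, $((4g)!)^{18g(g-1)^2}B \subset G$. Finally, $18g^2+18g(g-1)^2 \leq 18g^3$. This proves part (a) over $\Q$.

\epoint{Other fields} \label{fields}
We have proved identities among decorated stratum classes, all of which are defined over $\Z$. They pass from $\Q$ to each finite prime field by specialization \cite[Sect.~20.3]{fu}, applied to smooth approximations of $\M_{g,n}$ over the localizations of $\Z$. They pass from a prime field to its extensions by pullback.

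\epoint{Necessity of the small primes}
Let $p \leq 2g+1$ be an odd prime. The smooth curve with affine equation $y^2=1-x^p$ has genus $h=(p-1)/2$. The group $\mu_p$ acts on it by scaling $x$, fixing the two points $(0,\pm1)$ and acting faithfully on their cotangent lines. Mark $(0,1)$. If $h<g$, attach at $(0,-1)$ a smooth curve of genus $g-h$ with trivial action. For $p=2$, take instead a hyperelliptic curve of genus $g$ marked at a Weierstrass point.

In each case we get a map from $B\mu_p$ to the open subset of $\M_{g,1}$ of curves with no genus $0$ component. The class $\psi_1^g$ pulls back to a generator of $A^g(B\mu_p)=\Z/p$. This proves part (b).
\epf

\epoint{Remark} \label{exponents}
The same example shows that these primes are needed in integral cohomology. Their exponents cannot stay bounded in the second assertion of (a). Indeed, the zero-dimensional classes allowed there have integer degree, while $\int_{\M_{g,1}} \psi_1^{3g-2} = 1/(24^g g!)$ by the Witten--Kontsevich theorem. So the least constant for that assertion is a multiple of $24^g g!$ and a divisor of $N_g$. We do not know its value.

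\section{Applications of \thmz} \label{applications}

We now extend the vanishing and socle theorems of \cite[Sect.~5]{gv} from $\Q$ to $\Lambda$. In this section the ground field is $\C$, $g \geq 2$, and $R_\Lambda^* = R^* \otimes \Lambda$. We use the following statement, established in the proof of \thmz.

\tpoint{Corollary} \label{reduced} {\em $R_\Lambda^i(\M_{g,n})$ is spanned by reduced classes, each of which has at least $i-g+1$ vertices of genus $0$.}

\bpoint{The theorems of Looijenga and Ionel}
By Proposition~\ref{interior}, the groups $R^d(\cm_{g,n})$ for $d \geq g$, and $R^d(\cm_g)$ for $d \geq g-1$, are finite, and their orders have no prime factor greater than $2g+1$. Applying the cycle class map gives a statement about the mapping class group of a closed genus $g$ surface. For every prime $p>2g+1$, all monomials in the Miller--Morita--Mumford classes of cohomological degree at least $2g-2$ vanish in its mod $p$ cohomology.

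\bpoint{Socle statements}
Looijenga \cite{l} and Faber \cite{fa} showed that $R^{g-1}(\cm_{g,1})$ and $R^{g-2}(\cm_g)$ have rank $1$. Graber and Vakil use this as an input to their socle theorem for rational tails. Over $\Lambda$ we need a replacement, which Lemma~\ref{localization} supplies.

\tpoint{Proposition} \label{top} {\em $R_\Lambda^{g-1}(\cm_{g,1}) \cong R_\Lambda^{g-2}(\cm_g) \cong \Lambda$.}

\bpf
Let $I=\{o\}$. We claim that $Q^{g-1}(I) \otimes \F_p$ has dimension at most $1$ for each $p>2g+1$. Granting this, the finitely generated $\Lambda$-module $Q^{g-1}(I) \otimes \Lambda$ is cyclic. It surjects onto $R_\Lambda^{g-1}(\cm_{g,1})$, which surjects onto $R_\Lambda^{g-2}(\cm_g)$ because $2g-2$ is a unit. The last module has positive rank by \cite[Thm.~2]{fa}, and the proposition follows.

To prove the claim, use Section~\ref{setup} with $d=g-1$, so that $\delta(S)=|S|-2$. For $|S|=2$, $\Phi_S(1)$ is a homogeneous polynomial in one variable, so it has a single coefficient. It suffices to show that any $\varphi$ killing this coefficient is zero.

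Suppose not. By property (ii), some $\varphi_S$ is nonzero. The minimal size $n$ is at least $3$, so $\delta(S_0) \geq 1$. Hence $p$ divides $2g-2+n$, and $n \geq 5$. The polynomial $T$ has degree $2g+n-2$ and is symmetric in the weights other than $w_o$. Let $e$ be its order of vanishing in each of these. Then $e \geq n-2$, by \eqref{pole} with $S=S_0$. For distinct $i,j \neq o$, write
$$(T/w_i^e)|_{w_i=0} = w_j^\mu H, \qquad H|_{w_j=0} \neq 0.$$
Here $\mu \geq e$, and $\mu$ does not depend on $j$.

Take $S \supset S_0$ of size $e+3$. Then $s=e+3-n \geq 1$. Since $\mu+e \leq 2g+n-2$, we have $\mu+s \leq 2g+1<p$. As $\delta(S)=e+1$, the sum in \eqref{pole} vanishes after we divide it by $w_i^e$ and set $w_i=0$.

Split $S \setminus i = S' \sqcup S''$, with $o \in S'$ and $|S'|=n-2$. Then $|S''|=s+1 \leq e-1 \leq \mu-1$, because $n \geq 5$. So we can choose $k_x \geq 2$ for $x \in S''$ with $\sum(k_x-1)=\mu-1$. Eliminate $w_o$, and take the coefficient of $\prod_{x \in S''} w_x^{k_x}$ in the vanishing sum.

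Each partition of $S \setminus i$ into $n-1$ blocks has a block $J \subset S''$, and its term is divisible by $W_J^{\mu+|J|-1}$. It can contribute only if $\sum_{x \in J}(k_x-1) \geq \mu-1$. Then $J=S''$ and all other blocks are singletons. The coefficient is therefore
$$\frac{(\mu+s)!}{\prod k_x!}\, H|_{w_j=0} \neq 0,$$
a contradiction.
\epf

\tpoint{Theorem} {\em For $\M_{g,n}$, $\cm_{g,n}^{ct}$ and $\cm_{g,n}^{rt}$, let $D$ be $3g-3+n$, $2g-3+n$ and $g-2+n$ respectively. Then $R_\Lambda^i=0$ for $i>D$, and $R_\Lambda^D \cong \Lambda$.}

\bpf
The graph counts are those of \cite[Sect.~5.5--5.8]{gv}, where it is also shown that $R^D \otimes \Q \neq 0$. The space $\cm_{g,0}^{rt}=\cm_g$ is covered by Propositions \ref{interior} and \ref{top}. In the other cases, a curve in the space has at most $D-g+1$ components of genus $0$. So Corollary~\ref{reduced} gives the vanishing, and shows that $R_\Lambda^D$ is spanned by reduced classes with exactly $D-g+1$ genus $0$ vertices. We check that these span a cyclic module, using the fact that all points of $\M_{0,m}$ are rationally equivalent with integer coefficients.

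For $\M_{g,n}$, all vertices are trivalent of genus $0$. Each class is the pushforward of a point under the gluing map $\M_{0,2g+n} \to \M_{g,n}$, so they are all equal.

For $\cm_{g,n}^{ct}$ with $(g,n) \neq (2,0)$, the graphs are trivalent genus $0$ trees with $g$ undecorated leaves of genus $1$. Each class is the pushforward of $\{\text{point}\} \times \M_{1,1}^{\,g}$ from $\M_{0,g+n} \times \M_{1,1}^{\,g}$, so again they are equal. For $(g,n)=(2,0)$, Proposition~\ref{interior} shows that $R^1_\Lambda$ is generated by the one boundary divisor.

For $\cm_{g,n}^{rt}$ with $n \geq 1$, the genus $g$ vertex has valence $1$ and carries a decoration of degree $g-1$. The rest of the graph, if $n \geq 2$, is a trivalent genus $0$ tree, and the class does not depend on which one. So $R_\Lambda^D$ is a quotient of $R_\Lambda^{g-1}(\cm_{g,1})$, which is cyclic by Proposition~\ref{top}.
\epf

}

\end{document}
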